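\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheoremstyle{numbered}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{.6em}{(#2) #1}
\newtheoremstyle{lettered}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{.6em}{#1 #2}
\theoremstyle{lettered}
\newtheorem{main}{THEOREM}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{numbered}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{exa}[thm]{EXAMPLE}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sbs}{\subseteq}
\newcommand{\tw}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title{\bf INTERMEDIATE FIELDS OF\\ REPEATED RADICAL EXTENSIONS:\\ THE EXACT DEGREE CONDITIONS}
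\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

All fields in this paper have characteristic zero. A field $L$ is a {\bf radical extension} of a subfield $Q$ if $L=Q[\alpha]$, where some positive power of $\alpha$ lies in $Q$. It is a {\bf repeated radical extension} if it can be reached from $Q$ by finitely many radical extensions. The second property is not always inherited by intermediate fields. The real root of $X^3-3X+3$, for instance, lies in a real repeated radical extension of $\Q$ but does not generate one \cite[Section 9]{IM}.

The main theorem of Isaacs and Moulton \cite[Theorem B]{IM} says that the property is inherited when $Q$ is real, or formally real, and $|L:Q|$ is odd. They reach the same conclusion when $|L:Q|$ is a prime power and $L$ is {\bf quasireal}, meaning that its only roots of unity are $\pm1$ \cite[Theorem 8.1]{IM}. They also give a counterexample of degree $9$ over $\Q[\sqrt{-19}]$. We shall determine exactly which ground fields and which degrees force the property to be inherited. Our conditions are sufficient over all fields. They are necessary over every Hilbertian field, and in particular over every number field.

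For a prime $q$, let $\zeta_q$ be a primitive $q$th root of unity, and write
\[
c_F(q)=|F[\zeta_q]:F|,\qquad c(q)=c_Q(q).
\]
We write $\ord_q p$ for the multiplicative order of $p$ modulo $q$, and $n_p$ for the $p$-part of an integer $n$. The number $1$ counts as a power of every prime. Our first result gives the correct replacement for realness.

\begin{main}
Suppose that $c(q)$ is even for every odd prime $q$. Then every intermediate field of a repeated radical extension of $Q$ of odd degree is a repeated radical extension of $Q$. If $Q$ is Hilbertian, the converse holds.
\end{main}

Thus the theorem of Isaacs and Moulton holds over $\Q[i]$, and it fails over a quadratic number field exactly when that field is $\Q[\sqrt{-q}]$ for a prime $q\equiv3 \pmod 4$. It also fails if one assumes only that $L$ is quasireal. We show in Section~9 that the smallest odd degree for which this happens is $351$.

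Theorem A follows from our main result, in which nothing is assumed about the ground field or the degrees. By a {\bf counterexample of type $(d,e)$} over $Q$ we mean a pair of fields $Q\sbs K\sbs L$ with $|K:Q|=d$ and $|L:K|=e$, such that $L$ is a repeated radical extension of $Q$ and $K$ is not. The existence of a counterexample can be detected inside a cyclotomic field.

Let $C$ be generated over $Q$ by the $\zeta_\ell$, where $\ell$ runs over the primes such that $\ell$ or $c(\ell)$ divides $de$. Consider fields $Q\sbs B\sbs A\sbs C$ such that $A$ is a repeated radical extension of $Q$ and
\[
d'=d/|B:Q| \qquad\text{and}\qquad e'=e/|A:B|
\]
are integers. We call $(B,A)$ an {\bf obstruction} for $(d,e)$ if at least one of the following holds.
\begin{itemize}
\item[(i)] $B$ is not a repeated radical extension of $Q$.
\item[(ii)] There are distinct primes $p$ and $q$ such that $p^{\ord_q p}$ divides $d'$, and either $q$ divides $|A:B|$, or else $q$ divides $e'$ and $\zeta_q\in A$.
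\item[(iii)] There are distinct primes $p$ and $q$ such that $q$ divides $e'$, $c_A(q)$ is a power of $p$, and $p^k$ divides $d'$, where $k=\lcm(\ord_q p,\,c_B(q)_p)$.
\end{itemize}

\begin{main}
Let $Q$ be a field and let $d$ and $e$ be positive integers. If there is a counterexample of type $(d,e)$ over $Q$, then there is an obstruction for $(d,e)$. If $Q$ is Hilbertian, the converse holds.
\end{main}

Whether an abelian extension is a repeated radical extension is decided by the simple test in Lemma~2.4(b). If $Q$ is a number field, then $|C:Q|$ is finite, so Theorem~B reduces the question to an inspection of the subgroups of one finite abelian group. When only $|L:Q|$ is specified, the answer takes the following form.

\begin{main}
Let $Q$ be a field and let $n$ be a positive integer. Suppose that the following hold.
\begin{itemize}
\item[{\rm(1)}] If $\zeta$ is a root of unity whose degree over $Q$ divides $n$, then every field between $Q$ and $Q[\zeta]$ is a repeated radical extension of $Q$.
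\item[{\rm(2)}] If $p$ and $q$ are distinct primes and $q=c(\ell)$ for some prime $\ell$, then $qp^{\ord_q p}$ does not divide $n$.
\item[{\rm(3)}] If $p$ and $q$ are distinct primes and $c(q)$ is a power of $p$, then $qp^k$ does not divide $n$, where $k=\lcm(\ord_q p,\,c(q))$.
\end{itemize}
Then every intermediate field of a repeated radical extension of $Q$ of degree $n$ is a repeated radical extension of $Q$. If $Q$ is Hilbertian, the converse holds.
\end{main}

For $Q=\Q$, these conditions say that $n$ is odd or a power of $2$. If $Q$ contains all roots of unity, they say that no prime divisor of $n$ divides $p^j-1$ for a prime power $p^j>1$ dividing $n$. This is Pazderski's condition \cite{Paz} for all groups of order $n$ to be nilpotent.

We also obtain the exact answer in the original setting, where $L$ is required to be real.

\begin{main}
Let $Q\sbs\R$. If there is a counterexample of type $(d,e)$ over $Q$ with $L\sbs\R$, then one of the following holds.
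\begin{itemize}
\item[{\rm(a)}] $e$ is even and $d$ is not a power of $2$.
\item[{\rm(b)}] There is an odd prime $q$ dividing $e$ such that $c(q)$ is a power of $2$, $2^m$ divides $d$, and $c(q)$ divides $\lcm(m,e)\cdot d/2^m$, where $m=\lcm(2,\ord_q2)$.
\end{itemize}
If $Q$ is Hilbertian, the converse holds.
\end{main}

For real $L$, therefore, the hypothesis that $|L:Q|$ is odd can be weakened: it suffices that $|L:K|$ is odd and $|K:Q|$ is not divisible by $4$. Over $\Q$ it also suffices that $|L:K|$ is odd and not divisible by any Fermat prime, whatever $|K:Q|$ may be.

The description of radical extensions by crossed homomorphisms is classical; see Baer \cite{Baer}. Our Lemmas~2.2 and~2.3 are variants of Theorems~2.5 and~3.1 of \cite{IM}, and the use of modules in Section~4 has a forerunner in Lemma~8.2 of that paper. Subfields of extensions generated by radicals of elements of the ground field are studied in \cite{AV} and \cite{GH}, and the connection between real radicals and Fermat primes appears in \cite[Theorem 9.2]{IM} and in Jensen \cite{Jen}. Related work after \cite{IM} includes the papers of Barrera-Mora \cite{BM} and of Barrera-Mora and Lam-Estrada \cite{BL}. We have not had access to the texts of these two papers, and we use no results from them.

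Sections~2 and~3 are preliminary. In Section~4 we show that every counterexample forces one of three divisibility conditions, and in Section~5 we construct counterexamples over Hilbertian fields. The four theorems are deduced in Sections~6--8.

\section{Pure extensions.}

We work in an algebraic closure of $Q$, taken inside $\CC$ when $Q$ is real, and we write $G_F$ for the absolute Galois group of $F$. Extensions are finite, except possibly for the field called $C$. Homomorphisms and actions of $G_F$ are continuous, and modules are finite-dimensional over some field $\F_p$. Let $\chi_p:G_Q\to\F_p^\times$ be the character defined by $g(\zeta_p)=\zeta_p^{\chi_p(g)}$, so that $c_F(p)=|\chi_p(G_F)|$. We use the same symbol for a character and its one-dimensional module. If $W$ is an $\F_pG_F$-module, its {\bf twist} is
\[
\tw W=W\otimes\chi_p^{-1}.
\]

An extension $F\sbs F[\alpha]$ is {\bf pure} if it has prime degree $p$ and $\alpha^p\in F$. A {\bf pure tower} is an extension obtained by finitely many pure steps. We write $Z(L)$ for the field generated over $Q$ by the roots of unity of prime order in $L$. It is generated by a single root of unity, so it is radical over $Q$.

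\begin{lem}
Let $L$ be a repeated radical extension of $Q$.
\begin{itemize}
\item[{\rm(a)}] $L$ can be reached from $Q$ by proper steps, each of which is pure or has the form $F\sbs F[\zeta_\ell]$ with $\ell$ prime.
\item[{\rm(b)}] For every extension $F$ of $Q$, the field $LF$ is a repeated radical extension of $F$. If $Z(L)\sbs F\sbs L$, then $L$ is a pure tower over $F$.
\end{itemize}
Consequently, every extension of $Q$ contains a largest repeated radical extension of $Q$.
\end{lem}

\begin{proof}
After inserting intermediate fields, we may assume that each step is $F\sbs F[\alpha]$ with $\alpha^\ell\in F$ and $\ell$ prime. The polynomial $X^\ell-\alpha^\ell$ is irreducible or has a root in $F$ \cite[Corollary 2.2]{IM}, and this gives (a). For (b), adjoin the same radicals to $F$, and then apply (a) over $F$. The last statement follows because, by (b), a compositum of repeated radical extensions is again one.
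\end{proof}

We say that $M$ is {\bf minimal} over $F$ if $M>F$ and no field lies strictly between them. We say that $M$ is {\bf affine} over $F$ with module $W$ if the $F$-embeddings of $M$ can be identified with the points of the $\F_pG_F$-module $W$ so that $G_F$ acts by affine maps with the given linear parts, and induces all translations. If $W$ is irreducible, then $M$ is minimal over $F$, and the translations form the unique minimal normal subgroup of the permutation group induced by $G_F$. In particular, $M$ then determines $W$. Conversely, by the structure of primitive solvable groups, a minimal extension with solvable Galois closure is affine with an irreducible module.

\begin{lem}
An extension $F\sbs M$ is pure of degree $p$ if and only if it is affine with module $\chi_p$.
\end{lem}

\begin{proof}
The module $\chi_p$ is the group $\mu_p$ of $p$th roots of unity. If $M=F[\alpha]$ is pure, its embeddings correspond to the elements $\zeta\alpha$ with $\zeta\in\mu_p$, and $g\in G_F$ acts by the affine map $\zeta\mapsto g(\zeta)\cdot g(\alpha)/\alpha$. A transitive group of affine maps of $\mu_p$ contains the translations.

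Conversely, put the identity embedding at the origin and write the action as $\zeta\mapsto g(\zeta)f(g)$. Then $f$ is a crossed homomorphism into $\mu_p$. By Hilbert's Theorem~90, $f(g)=g(\alpha)/\alpha$ for some $\alpha$, and $\alpha^p\in F$. The stabilizer of $\alpha$ is $G_M$, so $M=F[\alpha]$.
\end{proof}

\begin{lem}
Let $L$ be a pure tower over $F$, and let $\varphi$ map $G_F$ onto a finite group $H$. Suppose that $X$ is a normal elementary abelian $p$-subgroup of $H$ with $X\cap\varphi(G_L)=1$. Then every composition factor of $X$ as a $G_L$-module is isomorphic to $\chi_p$.
\end{lem}

\begin{proof}
Let $F=L_0\sbs\cdots\sbs L_s=L$ have pure steps, and put $H_i=\varphi(G_{L_i})$ and $X_i=X\cap H_i$. The $X_i$ form a $G_L$-invariant chain from $X$ down to $1$. Suppose that $X_i<X_{i-1}$. Then $H_i<H_{i-1}$, so $|H_{i-1}:H_i|$ equals the prime $|L_i:L_{i-1}|$. The action of $G_{L_{i-1}}$ on the $L_{i-1}$-embeddings of $L_i$ is therefore that of $H_{i-1}$ on the cosets of $H_i$. The normal $p$-subgroup $X_{i-1}$ acts nontrivially, and hence transitively. Thus the prime is $p$, and $X_{i-1}/X_i$ is the translation group. By Lemma~2.2, this module is $\chi_p$.
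\end{proof}

\begin{lem}
The following hold.
\begin{itemize}
\item[{\rm(a)}] If $L$ is a pure tower over $F$ and $A\sbs L$ is abelian over $F$, then $\zeta_r\in L$ for every prime $r$ dividing $|A:F|$.
\item[{\rm(b)}] An abelian extension $A$ of $Q$ is a repeated radical extension if and only if $\zeta_r\in A$ for every prime $r$ dividing $|A:Z(A)|$.
\item[{\rm(c)}] If $L$ is a repeated radical extension of $Q$, and $C\supseteq Z(L)$ is abelian over $Q$, then $L\cap C$ is a repeated radical extension of $Q$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply Lemma~2.3 to a subgroup of order $r$ in $\Gal(A/F)$. Since $G_L$ acts trivially on this subgroup, $\chi_r(G_L)=1$. The condition in (b) is necessary by (a) and Lemma~2.1(b). It is sufficient by Kummer theory, since $A$ is reached from $Z(A)$ by cyclic steps of prime degrees $r$ with $\zeta_r\in Z(A)$. In (c) we have $Z(L\cap C)=Z(L)$, and (a), applied over $Z(L)$, verifies the condition in (b).
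\end{proof}

\section{Two lemmas on linear groups.}

The exponents in our theorems come from the following bound. Note that if $p\ne q$ and $\lambda\in\F_q^\times$ has order $h$, then $p$ and $\lambda$ generate a subgroup of $\F_q^\times$ of order $\lcm(\ord_q p,h)$.

\begin{lem}
Let $H\sbs\GL(k,p)$. Let $S\sbs R$ be normal subgroups of $H$ such that $X=R/S$ is an elementary abelian $q$-group, where $q\neq p$. If some $x\in H$ has an eigenvalue $\lambda\in\F_q^\times$ of order $h$ on $X$, then $k\ge\lcm(\ord_q p,h)$.
\end{lem}

\begin{proof}
Let $T$ be a Sylow $q$-subgroup of $R$. Then $T$ maps onto $X$, and $H=R\,{\bf N}_H(T)$ by the Frattini argument. Since $R$ acts trivially on $X$, we may assume that $x$ normalizes $T$. Replacing $x$ by $x^q$ does not change $\lambda$, so we may also assume that $x$ has order prime to $q$.

Let $v\in X$ be an eigenvector for $\lambda$, and let $T_0$ be minimal among the $x$-invariant subgroups of $T$ with image $\langle v\rangle$. By Maschke's theorem, the kernel of $T_0/\Phi(T_0)\to\langle v\rangle$ has an $x$-invariant complement. The preimage of this complement in $T_0$ also has image $\langle v\rangle$, so the kernel is trivial by minimality. Hence $T_0$ is cyclic, and $x$ acts on it as a power map with exponent congruent to $\lambda$ modulo $q$.

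An element $g\in T_0$ of order $q$ is therefore conjugate to $g^\lambda$. The set of eigenvalues of the matrix $g$ contains a primitive $q$th root of unity, and it is closed under $p$th powers and $\lambda$th powers. It thus has at least $\lcm(\ord_q p,h)$ members.
\end{proof}

The bound is attained. For $\Theta\sbs\F_q^\times$ a subgroup, let $\Gamma(q,\Theta)=\F_q\rtimes\Theta$ be the group of affine maps of $\F_q$ with linear part in $\Theta$, and let $t$ generate its translation subgroup.

\begin{lem}
Let $p\neq q$ be primes and let $\Gamma=\Gamma(q,\Theta)$. There is an irreducible $\F_p\Gamma$-module $Y$, of dimension at most $\lcm(\ord_q p,|\Theta|)$, on which $t$ fixes no nonzero vector. If $p=2$ and $\sigma\in\Gamma$ is an involution, then every affine involution of $Y$ with linear part $\sigma$ has a fixed point.
\end{lem}

\begin{proof}
Let $J=\langle p,\Theta\rangle\sbs\F_q^\times$, and let $\omega$ be a primitive $q$th root of unity over $\F_p$. The polynomial $f(X)=\prod_{j\in J}(X-\omega^j)$ has coefficients in $\F_p$, and the ideal generated by $f(t)$ in the group algebra $\F_p\langle t\rangle$ is $\Theta$-invariant. The quotient is a $\Gamma$-module of dimension $|J|$ on which $t$ does not have the eigenvalue $1$. Take $Y$ to be an irreducible submodule.

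Now let $p=2$. The involution $\sigma$ inverts $t$, so after extension of scalars it interchanges the eigenspaces of $t$ in pairs. Hence $1+\sigma$ has rank $\frac12\dim Y$, and its kernel equals its image. If $y\mapsto\sigma y+b$ is an involution, then $(1+\sigma)b=0$. Thus $b=(1+\sigma)y$ for some $y$, and this $y$ is fixed.
\end{proof}

\section{The divisibility conditions forced by a counterexample.}

The next result contains the sufficiency half of all of our theorems.

\begin{thm}
Let $Q\sbs K\sbs L$, where $L$ is a repeated radical extension of $Q$ and $K$ is not. Let $F$ be the largest repeated radical extension of $Q$ in $K$. Let $C\supseteq Z(L)$ be abelian over $Q$, put $A=L\cap C$ and $B=K\cap C$, and assume that $B$ is a repeated radical extension of $Q$. Then there are distinct primes $p$ and $q$ for which one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $q$ divides $|A:B|$, and $p^{\ord_q p}$ divides $|K:F|$.
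\item[{\rm(b)}] $q$ divides $|L:KA|$, $c_L(q)$ is a power of $p$, and $p^k$ divides $|K:F|$, where $k=\lcm(\ord_q p,\,c_F(q)_p)$.
\item[{\rm(c)}] $q\,c_F(q)$ divides $|L:K|$, $c_L(q)$ is a power of $p$, and $p^k$ divides $|K:F|$, where $k=\lcm(\ord_q p,\,c_L(q))$.
\end{itemize}
\end{thm}

\begin{proof}
We assume throughout that (a) holds for no pair of primes. Write
\[
G=G_F,\qquad V=G_K,\qquad U=G_L,\qquad N=G_{AF}.
\]
Since $B\sbs F\sbs K$, we have $F\cap A=K\cap A=B$. Hence $N$ is normal in $G$ and
\[
|G:N|=|V:V\cap N|=|A:B|.
\]
In particular, $VN=G$, so $K\cap AF=F$. By the choice of $F$, no subfield of $K$ is pure over $F$.

\medskip
{\bf Step 1.} Let $M\sbs L$ be minimal over $F$. Its Galois closure over $F$ is solvable, so $M$ is affine with an irreducible module $W$, say in characteristic $r$. Let $H(M)$ be the image of $G$ in $\GL(\tw W)$. This solvable group depends only on the conjugacy class of $M$ over $F$, and by Lemma~2.2 it is trivial exactly when $M$ is pure. We claim that {\sl if $M\not\sbs AF$, then $U$ acts on $\tw W$ as an $r$-group.}

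Indeed, $N$ acts nontrivially on the embeddings of $M$. Its image is normal in that of $G$, so it contains all translations. The image of $U$ fixes a point, so it contains no nontrivial translation. Since $L$ is a pure tower over $AF$ by Lemma~2.1(b), Lemma~2.3 shows that all $U$-composition factors of $W$ are $\chi_r$. Those of $\tw W$ are therefore trivial, which proves the claim.

\medskip
{\bf Step 2.} We show that {\sl $K\cap T=F$ whenever $T$ is Galois over $F$ with nilpotent group.} Otherwise, $K$ contains a cyclic extension $M$ of $F$ of prime degree $p$. Its module is trivial, with twist $\chi_p^{-1}$. By Step~1, $\chi_p(U)=1$, so $\zeta_p\in Z(L)\sbs A$. But $\zeta_p\notin F$, since $M$ is not pure. A prime divisor $q$ of $c_F(p)$ then divides both $p-1$ and $|AF:F|=|A:B|$. This gives (a), contrary to assumption.

\medskip
{\bf Step 3.} Among the subfields of $K$ that are minimal over $F$, choose $K_1$ so that $H=H(K_1)$ has the least possible order. Write $|K_1:F|=p^{k_1}$. Then $H$ is a nontrivial irreducible subgroup of $\GL(k_1,p)$, so it is not a $p$-group. Let $R={\bf O}^p(H)>1$ be the smallest normal subgroup of $p$-power index, and let $X=R/S$ be a chief factor of $H$. Then $X$ is an elementary abelian $q$-group with $q\ne p$. Lemma~3.1, with $x=1$, gives $k_1\ge\ord_q p$. Since (a) fails, $q$ does not divide $|A:B|$.

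By Step~1, the image of $U$ in $H/S$ lies in a Sylow $p$-subgroup $P$, and $H/S=X\rtimes P$. Let $M$ be the fixed field of the preimage of $P$ in $G$. Then $M\sbs L$, and $M$ is affine over $F$ with the irreducible module $X$. Also $M\not\sbs AF$, because $q$ divides $|M:F|$.

Let $\rho:G\to\GL(X)$ be the action, whose image is a quotient of $P$. The group $H(M)$ consists of the maps $\rho(g)\chi_q(g)^{-1}$, so it is a subgroup of a quotient of $P\times\F_q^\times$. It is therefore nilpotent, its order is prime to $q$, and
\[
|H(M)|\le|P|(q-1)<|P||X|\le|H|.
\]
By Step~1, $U$ acts on $\tw X$ as a $q$-group, and hence it acts trivially. In other words, $\rho(u)$ is the scalar $\chi_q(u)$ for each $u\in U$. It follows that $c_L(q)$ is a power of $p$.

By the choice of $K_1$ and the displayed inequality, $K$ contains no conjugate of $M$ over $F$. The image of $V$ in $H/S$ thus lies in no conjugate of $P$, so its order is divisible by $q$. The same is true of the image of $V\cap N$, since $|V:V\cap N|$ is prime to $q$. As $U\sbs V\cap N$ maps onto a $p$-group, we conclude that $q$ divides $|V\cap N:U|=|L:KA|$.

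\medskip
{\bf Step 4.} Choose $x\in G$ such that $\chi_q(x)$ has order $c_F(q)$. Write $\chi_q(x)=\lambda\mu$, where $\lambda$ has order $c_F(q)_p$ and $\mu$ has order prime to $p$. Then $y=\rho(x)\lambda^{-1}$ has $p$-power order, and $x$ acts on $\tw X$ as $y\mu^{-1}$.

Suppose first that $y$ has smaller order than $\lambda$. The eigenvalues of $y$ are then powers of $\lambda^p$. Every eigenvalue of $\rho(x)=y\lambda$ therefore lies in $\F_q$ and has order $c_F(q)_p$. By Lemma~3.1, $k_1\ge\lcm(\ord_q p,c_F(q)_p)$, and (b) holds.

Otherwise, $c_F(q)$ divides the order of $y\mu^{-1}$, and hence it divides $|H(M)|$. Let $T$ be the fixed field of the kernel of $G$ on $\tw X$. Then $\Gal(T/F)\cong H(M)$ is nilpotent, and $T\sbs L$ because $U$ acts trivially on $\tw X$. By Step~2, $|KT:K|=|H(M)|$, so $c_F(q)$ divides $|L:K|$. The prime $q$ also divides $|L:K|$, and it is coprime to $c_F(q)$. Finally, apply Lemma~3.1 to the image in $H$ of an element $u\in U$ for which $\chi_q(u)$ has order $c_L(q)$. This gives $k_1\ge\lcm(\ord_q p,c_L(q))$, and (c) holds.
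\end{proof}

\section{Constructing counterexamples.}

We use two standard facts about a Hilbertian field $F$ and a finite extension $E$ of $F$.
\begin{itemize}
\item The field $E$ is Hilbertian. Moreover, a finite Galois extension of $E(t_1,\dots,t_d)$ retains its degree under specialization at a Zariski-dense set of points of $F^d$. (See \cite[Corollary 12.2.3 and Lemma 13.1.1]{FJ}.)
\item (Ikeda's theorem.) If $E$ is Galois over $F$ and $\Gal(E/F)$ acts on a finite abelian group $W$, then the restriction map $G_F\to\Gal(E/F)$ lifts to a surjection $G_F\to W\rtimes\Gal(E/F)$. (See \cite[Proposition 16.4.5]{FJ}.)
\end{itemize}
We call a counterexample $(K,L)$ {\bf real} if $L\sbs\R$. Over a real field, $\sigma$ denotes complex conjugation.

\begin{lem}
Let $F$ be Hilbertian, let $M$ be an extension of $F$, and let $W$ be an irreducible $\F_pG_F$-module such that $G_M$ acts on $\tw W$ as a $p$-group. Then $G_F$ has an affine action on $W$, with the given linear parts, in which $G_M$ induces all translations. If $K$ is the fixed field of the stabilizer of any point $w\in W$, the following hold.
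\begin{itemize}
\item[{\rm(a)}] $|K:F|=|W|$, $|KM:K|=|M:F|$, and $KM$ is a pure tower over $M$.
\item[{\rm(b)}] If neither $W$ nor $\tw W$ is the trivial module, then $K$ is not a repeated radical extension of $F$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $E\supseteq M$, Galois over $F$, such that $G_E$ acts trivially on $W$. Ikeda's theorem gives an affine action in which $G_E$ induces all translations. Both $G_F$ and $G_M$ are transitive on $W$, and this gives the degrees in (a).

By hypothesis, there is a $G_M$-invariant chain $0=W_0<\cdots<W_k=W$ with all factors $\chi_p$. The stabilizers in $G_M$ of the sets $w+W_i$ form a chain from $G_{KM}$ to $G_M$. The stabilizer of $w+W_i$ acts on the $p$ cosets of $W_{i-1}$ in $w+W_i$ by affine maps with linear part $\chi_p$, and it induces all translations. By Lemma~2.2, the fixed fields form a pure tower.

Since $K$ is minimal over $F$, it can be a repeated radical extension only if it is pure or Galois, by Lemma~2.1(a). In the first case $\tw W$ is trivial. In the second, the stabilizer of $w$ fixes every point, so $W$ is trivial.
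\end{proof}

\begin{lem}
Let $B$ be Hilbertian, let $M$ be a repeated radical extension of $B$, and let $p\ne q$ be primes with $q$ odd. Suppose that $G_B$ maps onto $\Gamma=\Gamma(q,\Theta)$ so that the image of $G_M$ is a $p$-group. Then there is a counterexample $(K,L)$ over $B$ such that $L$ is a pure tower over $M$, $|L:K|=|M:B|$, and $|K:B|$ divides $p^k$, where $k=\lcm(\ord_q p,|\Theta|)$. If $M$ is real and $\sigma$ has nontrivial image in $\Gamma$, the counterexample can be chosen real.
\end{lem}

\begin{proof}
View the module $Y$ of Lemma~3.2 as a $G_B$-module. If $Y\cong\chi_p^{-1}$, replace it by its dual $\chi_p$; these two characters differ, because their order is then divisible by $q>2$. Now $W=Y\otimes\chi_p$ and $\tw W=Y$ are both nontrivial, and $G_M$ acts on $Y$ as a $p$-group. Apply Lemma~5.1 and put $L=KM$.

In the real case $\sigma\in G_M$, so $p=2$. Then $\chi_p$ is trivial and $W$ is the module of Lemma~3.2. By that lemma we can choose $w$ to be fixed by $\sigma$, and then $K$ and $L$ are real.
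\end{proof}

\begin{cor}
Let $B$ be Hilbertian, let $A$ be a repeated radical extension of $B$, and let $p\ne q$ be primes with $q$ odd. Suppose that $\theta:G_B\to\F_q^\times$ is a character, of $p$-power order $h$, that agrees with $\chi_q$ on $G_A$. Then there is a counterexample $(K,L)$ over $B$ such that $L$ is a pure tower over $A$, $|L:K|=q|A:B|$, and $|K:B|$ divides $p^k$, where $k=\lcm(\ord_q p,h)$. It can be chosen real if $A$ is real.
\end{cor}

\begin{proof}
Apply Lemma~5.1 in characteristic $q$, to the module $\theta$ and the extension $A$. We obtain a surjection $G_B\to\Gamma(q,\theta(G_B))$ and a field $D$, fixed by a point stabilizer, such that $M=DA$ is pure of degree $q$ over $A$. The image of $G_M$ fixes a point, so it is a $p$-group, and Lemma~5.2 applies. If $A$ is real, then $\theta(\sigma)=-1$, so $\sigma$ has nontrivial image. Also, $\sigma$ fixes one of the $q$ points, so we can choose $D$ real.
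\end{proof}

The case $q=2$ is handled separately.

\begin{lem}
If $Q$ is Hilbertian and $p$ is an odd prime, then there is a counterexample of type $(p,2)$ over $Q$. It can be chosen real if $Q$ is real.
\end{lem}

\begin{proof}
Choose $a\in Q$ that is not a square in $Q[\zeta_p,\sqrt{-1}]$. If $Q$ is real, we may change its sign so that $a>0$. Let $M=Q[\sqrt a]$, and let $\epsilon:G_Q\to\{\pm1\}\sbs\F_p^\times$ have kernel $G_M$. Both $W=\epsilon\chi_p$ and $\tw W=\epsilon$ are nontrivial, so Lemma~5.1 gives the counterexample $(K,KM)$. In the real case, $\sigma$ fixes a point $w$ because $|W|$ is odd.
\end{proof}

Finally, we show that the degrees of a counterexample can be enlarged at will.

\begin{lem}
Let $Q$ be Hilbertian and let $s$ be a prime. If there is a counterexample of type $(d,e)$ over $Q$, then there are counterexamples of types $(d,se)$ and $(sd,e)$. They can be chosen real if the given one is real.
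\end{lem}

\begin{proof}
Let $(K,L)$ be the counterexample, and let $E$ be Galois over $Q$ and contain $L$, $\zeta_s$ and $\sqrt{-1}$. Let $\tau_1,\dots,\tau_d$ be the $Q$-embeddings of $K$, with $\tau_1$ the identity, and let $b_1,\dots,b_d$ be a $Q$-basis of $K$. The $d$ linear forms $\sum_i\tau_j(b_i)t_i$ are linearly independent, so their $s$th roots generate a Galois extension of $E(t_1,\dots,t_d)$ of degree $s^d$. Specializing the $t_i$ in $Q$, we obtain $a\in K$ and elements $\alpha_j$ with
\[
\alpha_j^s=\tau_j(a),\qquad |E[\alpha_1,\dots,\alpha_d]:E|=s^d.
\]
Since $-1$ is an $s$th power in $E$, we may replace $a$ by $-a$. In the real case we can therefore take $\alpha=\alpha_1$ to be real. Now $|K[\alpha]:K|=|L[\alpha]:L|=s$, so $(K,L[\alpha])$ is a counterexample of type $(d,se)$. It remains to show that $K[\alpha]$ is not a repeated radical extension of $Q$.

The $Q$-embeddings of $K[\alpha]$ fall into $d$ fibers of size $s$, according to their restrictions to $K$. For $j>1$, some $g_j\in G_E$ fixes $\alpha$ and multiplies $\alpha_j$ by $\zeta_s$. Then $g_j\in G_{K[\alpha]}$, and $g_j$ permutes the $j$th fiber transitively.

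Suppose that $K[\alpha]$ is a repeated radical extension, and let $M<K[\alpha]$ be the last step of a chain as in Lemma~2.1(a). The set $\Sigma$ of $M$-embeddings of $K[\alpha]$ is a $G_M$-orbit meeting the first fiber. If it lies in that fiber, then $K\sbs M$, so $K=M$, which is impossible. Thus $\Sigma$ meets the $j$th fiber for some $j>1$, and it contains that fiber because $g_j\in G_M$. Since $G_M$ permutes the fibers, $\Sigma$ is a union of at least two of them. Hence $|K[\alpha]:M|$ is not prime. Also, $K[\alpha]$ is not Galois over $M$, since $g_j$ moves a point of $\Sigma$. This contradicts the choice of $M$.
\end{proof}

\section{Theorem B.}

\begin{proof}[Proof of Theorem B]
Let $(K,L)$ be a counterexample of type $(d,e)$, and let $C$ be as in the introduction. If $\zeta_\ell\in L$, then $c(\ell)$ divides $de$, so $Z(L)\sbs C$. Put $A=L\cap C$ and $B=K\cap C$. By Lemma~2.4(c), $A$ is a repeated radical extension of $Q$. Also, $d'=|K:B|$ and $e'=|L:KA|$ are integers. If $B$ is not a repeated radical extension of $Q$, then $(B,A)$ satisfies (i).

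Otherwise, Theorem~4.1 applies. Here $B\sbs F$, so $|K:F|$ divides $d'$ and $F\cap C=B$. In each case of that theorem $q$ divides $e$, so $\zeta_q\in C$. It follows that $c_L(q)=c_A(q)$ and $c_F(q)=c_B(q)$. In case (a), the pair $(B,A)$ satisfies the first alternative of (ii), and in case (b) it satisfies (iii). In case (c), the pair $(B,B[\zeta_q])$ is an obstruction, by the second alternative of (ii).

Conversely, let $Q$ be Hilbertian and let $(B,A)$ be an obstruction. By Lemma~5.5, it suffices to find a counterexample of some type $(d_0,e_0)$ with $d_0\mid d$ and $e_0\mid e$. If (i) holds, then $(B,A)$ is one. We may therefore assume that $B$ is a repeated radical extension of $Q$ and that (ii) or (iii) holds. Then $p\mid d$ and $q\mid e$, so Lemma~5.4 settles the case $q=2$. Let $q$ be odd.

By Lemma~2.1(b), $A$ is a repeated radical extension of $B$, and a counterexample over $B$ is also one over $Q$. We thus need a counterexample $(K,L)$ over the Hilbertian field $B$ with $|K:B|$ dividing $d'$ and $|L:K|$ dividing $e$. In the first alternative of (ii), the abelian group $\Gal(A/B)$ has a quotient of order $q$, and we use Lemma~5.2 with $M=A$ and $\Theta=1$. In the second alternative, we use Corollary~5.3 with $\theta=1$. In case (iii), let $\theta$ be the $p$-part of the character $\chi_q$ of $G_B$. It has order $c_B(q)_p$, and it agrees with $\chi_q$ on $G_A$ because $c_A(q)$ is a power of $p$. Corollary~5.3 again applies.
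\end{proof}

\section{Theorems A and C.}

\begin{proof}[Proof of Theorem A]
Suppose that $c(q)$ is even for all odd primes $q$, and that $(B,A)$ is an obstruction for $(d,e)$ with $de$ odd. Then $|A:Q|$ is odd, so $A$ contains no $\zeta_q$ with $q$ odd. Hence $Z(A)=Q$, and Lemma~2.4(b) gives $A=B=Q$. This rules out (i) and (ii). Condition (iii) fails because $p$ and $q$ are odd while $c(q)$ is even. By Theorem~B, there is no counterexample of odd degree.

Conversely, suppose that $q$ is an odd prime with $c(q)$ odd, and let $p$ be any other odd prime. Then $(Q,Q[\zeta_q])$ is an obstruction for the pair of odd numbers $d=p^{\ord_q p}$ and $e=q\,c(q)$, by (ii). If $Q$ is Hilbertian, Theorem~B gives a counterexample of this type.
\end{proof}

\begin{proof}[Proof of Theorem C]
We begin with the converse, so let $Q$ be Hilbertian. If (1) fails, we have a counterexample with $|L:Q|$ dividing $n$, and Lemma~5.5 gives one with $|L:Q|=n$. If (2) fails, then $(Q,Q[\zeta_\ell])$ is an obstruction for $(n/q,q)$. If (3) fails, then so is $(Q,Q)$. In both cases Theorem~B gives a counterexample.

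Now assume (1), (2) and (3). If a repeated radical extension of $Q$ is cyclic of prime degree $q$, then either it is pure, in which case $c(q)=1$, or it is some $Q[\zeta_\ell]$. Conditions (2) and (3) therefore give the following.
\begin{itemize}
\item[$(*)$] If $Q$ has a cyclic repeated radical extension of prime degree $q$, then $qp^{\ord_q p}$ does not divide $n$ for any prime $p\neq q$.
\end{itemize}
Suppose that $(B,A)$ is an obstruction for $(d,e)$, where $de=n$. Note that $n=|A:Q|\,d'e'$.

We show first that every field $M$ between $Q$ and $A$ is a repeated radical extension of $Q$. Put $Z=Z(A)$, and let $p$ be a prime divisor of $|A:Z|$. Then $\zeta_p\in Z$ by Lemma~2.4(b). If a prime $q$ divided $c(p)$, then $Z$ would contain a cyclic extension of $Q$ of degree $q$, which is a repeated radical extension by (1). Since $\ord_q p=1$ and $qp$ would divide $|A:Q|$, this contradicts $(*)$. Hence $\zeta_p\in Q$. Now $M\cap Z$ is a repeated radical extension of $Q$ by (1), and $|M:M\cap Z|$ divides $|A:Z|$, so the assertion follows by Kummer theory. In particular, (i) fails.

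By $(*)$, if $r$ is a prime divisor of $|A:Q|$, then $s^{\ord_r s}$ does not divide $d'e'$ for any prime $s\ne r$. This excludes the first alternative of (ii). In the remaining cases $q$ divides $e'$. Taking $s=q$, we see that $|A:Q|$ is coprime to $q-1$, so $c_A(q)=c_B(q)=c(q)$. The second alternative of (ii) and condition (iii) now both contradict (3). There is thus no obstruction, and Theorem~B completes the proof.
\end{proof}

\section{Theorem D.}

\begin{proof}[Proof of Theorem D]
Let $(K,L)$ be a real counterexample of type $(d,e)$. Then $Z(L)=Q$, so we may apply Theorem~4.1 with $C=A=B=Q$. Case 4.1(a) is impossible. We thus have distinct primes $p\mid d$ and $q\mid e$ satisfying 4.1(b) or 4.1(c). If $q=2$, then (a) of Theorem~D holds, so assume that $q$ is odd.

Since $L$ is real, $c_L(q)$ is even, and hence $p=2$. By Lemmas~2.1(b) and~2.4(a), the field $L\cap Q[\zeta_q]$ has $2$-power degree over $Q$. Therefore $c(q)=c_L(q)\,|L\cap Q[\zeta_q]:Q|$ is a power of $2$. Also, $c_F(q)$ is even and divides $c(q)$, and $c(q)$ divides $c_F(q)\,|F:Q|$.

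In case 4.1(b), we have $k=\lcm(m,c_F(q))=2^jm$ for some $j\ge0$. Then $k\ge m+j$, so $2^{m+j}|F:Q|$ divides $d$. Since $c_F(q)$ divides $2^jm$, it follows that $c(q)$ divides $md/2^m$. In case 4.1(c), we have $k\ge m$, so $2^m|F:Q|$ divides $d$. Since $c_F(q)$ divides $e$, it follows that $c(q)$ divides $ed/2^m$. In both cases (b) of Theorem~D holds.

Conversely, let $Q$ be Hilbertian. If (a) holds, we use Lemmas~5.4 and~5.5. Assume (b), and put $h=\gcd(c(q),\lcm(m,e))$. Then $h\ge2$ is a power of $2$ that divides $m$ or $e$, and $c(q)/h$ divides $d/2^m$. Let $B$ be the subfield of $Q[\zeta_q]$ of degree $c(q)/h$ over $Q$. It is a tower of quadratic extensions of $Q$. It is real, because $\sigma$ induces the unique involution in the cyclic group $\Gal(Q[\zeta_q]/Q)$ and $c_B(q)=h$ is even.

If $h$ divides $m$, take $A=B$ and let $\theta$ be the restriction of $\chi_q$ to $G_B$. Otherwise $h$ divides $e$. In this case let $\theta:G_B\to\{\pm1\}$ have kernel $G_{B[\sqrt{-1}]}$, and let $A$ be the fixed field of the kernel of $\chi_q\theta^{-1}$ in $G_B$. Then $A$ is real, since $\chi_q(\sigma)=\theta(\sigma)=-1$. It is cyclic over $B$ of degree dividing $h$, so it is a repeated radical extension of $B$.

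In both cases $q|A:B|$ divides $e$, and the least common multiple of $\ord_q2$ and the order of $\theta$ is $m$. Corollary~5.3 gives a real counterexample over $B$, and hence over $Q$, with $|L:K|$ dividing $e$ and $|K:Q|$ dividing $2^mc(q)/h$. The latter number divides $d$, and Lemma~5.5 finishes the proof.
\end{proof}

\section{Examples and remarks.}

Over $\Q$, the primes $q$ in Theorem~D(b) are the Fermat primes. For odd $e$, a real counterexample of type $(d,e)$ exists exactly when some Fermat prime $q$ divides $e$ and a corresponding power of $2$ divides $d$. For $q=3$, $5$, $17$, $257$ and $65537$, these powers are $2^2$, $2^4$, $2^9$, $2^{20}$ and $2^{43}$. The smallest case is easy to exhibit.

\begin{exa}
Let $\alpha$ be a real root of $f(X)=X^4-6X^2+6X-3$. Then $K=\Q[\alpha]$ and $L=K[\sqrt[3]{28}]$ form a real counterexample of type $(4,3)$ over $\Q$.
\end{exa}

\begin{proof}
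The polynomial $f$ is Eisenstein at $3$, and it has a real root since $f(0)<0$. Its resolvent cubic, whose roots are the squares of the sums of two distinct roots of $f$, is
\[
X^3-12X^2+48X-36=(X-4)^3+28.
\]
This is irreducible, so the Galois group of $f$ is $A_4$ or $S_4$. Thus $K$ is minimal over $\Q$, of degree $4$ and not Galois, and by Lemma~2.1(a) it is not a repeated radical extension. Over $M=\Q[\sqrt[3]{28}]$ the resolvent has a root, so the Galois group of $f$ becomes a $2$-group. Hence $L$ is a tower of quadratic extensions of $M$.
\end{proof}

Isaacs and Moulton point out that, unlike several of their other results, their odd-degree theorem is proved using more than the quasireality of $L$. This is unavoidable.

\begin{thm}
There is a counterexample $(K,L)$ over a number field $Q$ such that $L$ is quasireal and $|L:Q|=351$. Over no field is there a counterexample of smaller odd degree with $L$ quasireal.
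\end{thm}

\begin{proof}
Let $Q$ be the quartic subfield of $\Q[\zeta_{13}]$, so that $c(13)=3=\ord_{13}3$. Apply Corollary~5.3 with $A=B=Q$, $p=3$, $q=13$ and $\theta=\chi_{13}$. We obtain a counterexample in which $L$ is a pure tower over $Q$ of degree dividing $13\cdot3^3=351$. The elements $\sqrt{-1}$ and $\zeta_\ell$, for odd primes $\ell\ne13$, have even degree over $Q$, so they are not in $L$. If $\zeta_{13}$ were in $L$, then $\zeta_3$ would be too, by Lemma~2.4(a). Hence $L$ is quasireal.

It remains to show that $|L:Q|\ge351$ for every counterexample of odd degree with $L$ quasireal. Apply Theorem~4.1 with $C=Q$. We obtain odd primes $p$ and $q$ satisfying (b) or (c), and $c_L(q)>1$. Thus $p$ divides $q-1$, and $qp^k$ divides $|L:Q|$ for some positive multiple $k$ of $\lcm(\ord_q p,p)$. If $p\ge5$, then $qp^k>5^5$. If $p=3$ and $q=7$, then $k\ge6$ and $qp^k\ge 7\cdot3^6$. Otherwise $p=3$ and $q\ge13$, so $qp^k\ge13\cdot27=351$.
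\end{proof}

We close with a remark on the Hilbertian hypothesis. Some assumption is needed in the converse statements, since an algebraically closed field has obstructions but no proper extensions. For every field $Q$, however, the rational function field $Q(t)$ is Hilbertian, and its absolute Galois group induces the same automorphisms of the roots of unity as $G_Q$ does. By Lemma~2.4(b), the two fields have obstructions for the same pairs $(d,e)$. The absence of obstructions is therefore the weakest condition on $d$, $e$ and the Galois action on roots of unity that excludes counterexamples.

\end{document}
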